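# Hadamard powers of inverse M-matrices from the triangle inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** If $U$ is an inverse $M$-matrix and $\alpha\ge1$ is real, then the entrywise power $U^{(\alpha)}$ is an inverse $M$-matrix. We prove this theorem of Dellacherie–Martínez–San Martín and Chen using only the triangle inequality in a weighted $\ell^\alpha$ space. The versions for potentials, bi-potentials and Markov chains follow in a few lines. We also give a short, independent proof of the Dellacherie–Martínez–San Martín characterization of generalized ultrametric matrices.

## 1. Statements and previous work

Inequalities between vectors or matrices are entrywise, as are powers of nonnegative vectors. We write $U^{(\alpha)}=(U_{ij}^\alpha)$. The standard basis vectors are $e_j$, the all-ones vector is $\mathbf 1$, and $x^\pm=\max(\pm x,0)$.

An **inverse $M$-matrix** is an invertible matrix $U\ge0$ whose inverse has nonpositive off-diagonal entries. It is a **potential** if also $U^{-1}\mathbf 1\ge0$. It is a **bi-potential** if both $U$ and $U^T$ are potentials.

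**Theorem 1** ([5, Theorem 2.2]). *Let $\alpha\ge1$ be real.*

- *(a) If $U$ is an inverse $M$-matrix, so is $U^{(\alpha)}$.*
- *(b) If $U$ is a potential, so is $U^{(\alpha)}$.*
- *(c) If $U$ is a bi-potential, so is $U^{(\alpha)}$.*

We follow the numbering of the arXiv version of [5]. That version misprints (b), with inverse signs on both matrices.

### Previous proofs

Neumann [10] conjectured (a) for $\alpha=2$, and Chen [1] proved it for positive integers $\alpha$. The real case is due to Dellacherie, Martínez and San Martín [5] and to Chen [2]. The theory is developed further in [6] and [7, Chapter 6]. The later extensions to Green kernels in [4, 8] take the matrix theorem as an input.

The proof in [5] has five steps.

1. Jensen's inequality and a characterization of $M$-matrices show that $U^{-1}U^{(\alpha)}$ is an $M$-matrix when $U$ is a potential. This gives $\det U^{(\alpha)}>0$ and $(U^{(\alpha)})^{-1}\mathbf 1\ge0$.
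2. Principal submatrices of bi-potentials are shown to be bi-potentials.
3. The matrix is perturbed to have positive entries and rescaled by one of its columns. Step 1 is applied to a submatrix, and the perturbation is removed by a limit.
4. Block inversion and the signs of determinants give (c).
5. Diagonal scaling reduces (a) and (b) to (c).

### What is new

The contribution is the proof. It rests on the single inequality

$$U^{-1}\big(U^{(\alpha)}y\big)^{1/\alpha}\le y^{1/\alpha}\qquad(y\ge0).$$

Applying convexity to the identity $U^{-1}U=I$ is an idea of [5]. There it is done one column at a time through Jensen's inequality, which needs weights of total mass at most one, and hence a normalization. We apply a seminorm to whole rows. A seminorm is homogeneous, so no normalization is needed and zero entries cause no difficulty.

One argument then gives both the invertibility of $U^{(\alpha)}$ and the signs of its inverse. It uses no scaling, perturbation, limit, induction, submatrix or determinant, and no theorem about $M$-matrices. Two standard devices do appear. One is the comparison of the potentials of $x^+$ and $x^-$, as in the domination principle [3]. The other is the addition of a cemetery state.

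To my knowledge this proof is new. The step-by-step comparison above is with [5] only, since I did not have the full texts of [1, 2, 6, 7].

Section 2 contains the whole proof of Theorem 1. Section 3 deduces the Markov chain version, [5, Theorem 2.3]. Section 4 proves the other headline result of that paper, [5, Theorem 2.4], under a weaker hypothesis. No result of [5] is assumed anywhere.

## 2. Proof of Theorem 1

Let $U$ be an inverse $M$-matrix, and put $A=U^{-1}$ and $V=U^{(\alpha)}$. Since $1=(AU)_{ii}\le A_{ii}U_{ii}$, the diagonal entries of $A$, $U$ and $V$ are positive.

**The inequality.** Let $u_i$ be the $i$-th row of $U$. Row $i$ of $AU=I$ reads

$$A_{ii}u_i=e_i^T+\sum_{l\ne i}|A_{il}|\,u_l .$$

Given $y\ge0$, consider the seminorm $\|v\|=\big(\sum_k y_k|v_k|^\alpha\big)^{1/\alpha}$. The triangle (Minkowski) inequality gives

$$A_{ii}\|u_i\|\le y_i^{1/\alpha}+\sum_{l\ne i}|A_{il}|\,\|u_l\| .$$

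Since $\|u_l\|=(Vy)_l^{1/\alpha}$, this says

$$A\,(Vy)^{1/\alpha}\le y^{1/\alpha}\qquad\text{for all }y\ge0. \tag{1}$$

**Claim.** *If $Vx=c\,e_j$ with $c\ge0$, then $x_k\le0$ for all $k\ne j$.*

*Proof.* Put $g=(Vx^+)^{1/\alpha}$ and $h=(Vx^-)^{1/\alpha}$. By hypothesis, $g=h+\delta e_j$ for some $\delta\ge0$. For $i\ne j$ we have $A_{ij}\le0$, so $(Ag)_i\le(Ah)_i$. Applying (1) to $x^+$ and to $x^-$ therefore gives

$$(Ag)_i\le\min(x_i^+,x_i^-)^{1/\alpha}=0\quad(i\ne j),\qquad (Ag)_j\le (x_j^+)^{1/\alpha}.$$

That is, $Ag\le(x_j^+)^{1/\alpha}e_j$. Multiply by $U\ge0$ and raise each entry to the power $\alpha$:

$$Vx^+\le x_j^+\,Ve_j,\qquad\text{that is,}\qquad \sum_{k\ne j}x_k^+\,Ve_k\le0 .$$

Each column $Ve_k$ is nonnegative and nonzero, so $x_k^+=0$ for $k\ne j$. ∎

**Proof of (a).** If $Vx=0$, the Claim applied to $x$ and $-x$ with $j=1$ gives $x=x_1e_1$. Since $Ve_1\ne0$, we get $x=0$. So $V$ is invertible. The Claim applied to $x=V^{-1}e_j$ says that $(V^{-1})_{kj}\le0$ for $k\ne j$.

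**Proof of (b).** For any invertible $W\ge0$, put

$$\widehat W=\begin{pmatrix}W&\mathbf 1\\0&1\end{pmatrix},\qquad\text{so that}\qquad \widehat W^{-1}=\begin{pmatrix}W^{-1}&-W^{-1}\mathbf 1\\0&1\end{pmatrix}.$$

Thus $W$ is a potential exactly when $\widehat W$ is an inverse $M$-matrix. Since $\widehat U^{(\alpha)}=\widehat V$, part (b) is part (a) applied to $\widehat U$.

**Proof of (c).** Apply (b) to $U$ and to $U^T$. ∎

## 3. Markov chains

A matrix $P$ is **substochastic** if $P\ge0$ and $P\mathbf 1\le\mathbf 1$.

**Corollary 2.** *Let $\alpha\ge1$.*

- *(a) For every inverse $M$-matrix $U$ and every $j$, we have $\big((U^{(\alpha)})^{-1}\big)_{jj}\le\big((U^{-1})_{jj}\big)^\alpha$.*
- *(b) ([5, Theorem 2.3]) If $U=(I-P)^{-1}$ with $P$ substochastic, then $U^{(\alpha)}=(I-Q)^{-1}$ with $Q$ substochastic. If $P^T$ is also substochastic, so is $Q^T$.*

*Proof.* (a) Take $x=V^{-1}e_j$, with $g,h,\delta$ as in the proof of the Claim. Since $(Vx)_j=1$ and $x_k\le0$ for $k\ne j$, we have $x_j>0$ and $x^+=x_je_j$. Hence $g=x_j^{1/\alpha}Ue_j$, and (1) gives $(Ah)_j\le0$. Also $\delta=(1+h_j^\alpha)^{1/\alpha}-h_j\le1$. Therefore

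$$x_j^{1/\alpha}=(Ag)_j=(Ah)_j+\delta A_{jj}\le A_{jj}.$$

(b) We have $U=\lim_{s\uparrow1}\sum_{k\ge0}s^kP^k\ge0$, so $U$ is a potential. Put $Q=I-V^{-1}$. By Theorem 1(b), the off-diagonal entries of $Q$ are nonnegative and $Q\mathbf 1\le\mathbf 1$. By part (a), $Q_{jj}\ge1-(1-P_{jj})^\alpha\ge0$. The last assertion follows by transposing. ∎

## 4. Generalized ultrametric matrices

Given a matrix $U$ and distinct indices $i,j,k$, call $i$ **preferred** in $\{i,j,k\}$ if

$$U_{ij}=U_{ik},\qquad U_{ji}=U_{ki},$$

$$\min(U_{jk},U_{kj})\ge\min(U_{ij},U_{ji}),\qquad \max(U_{jk},U_{kj})\ge\max(U_{ij},U_{ji}).$$

A matrix $U\ge0$ is a **generalized ultrametric matrix** (GUM) if $U_{ii}\ge\max(U_{ij},U_{ji})$ for all $i,j$, and every three distinct indices include a preferred one.

McDonald–Neumann–Schneider–Tsatsomeros [9] and Nabben–Varga [11] introduced this class. Their results imply that if $U$ is a GUM, then $I+tf(U)$ is a bi-potential for all $t\ge0$ and all nondecreasing $f:\mathbb R_+\to\mathbb R_+$, applied entrywise.

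Theorem 2.4 of [5] is the converse. Its proof there uses three levels of nested cases and several asymptotic families of test functions. We need only truncations and two cases.

**Theorem 3.** *Let $U\ge0$ and $f_m(s)=\min(s,m)$. If $I+tf_m(U)$ is a bi-potential for all $t,m\ge0$, then $U$ is a GUM.*

We first derive three inequalities from standard facts, whose proofs we include.

**Lemma 4.** *If $W$ is a potential, then for distinct indices*

$$W_{ij}\le W_{jj}, \tag{2}$$

$$W_{ij}W_{jk}\le W_{jj}W_{ik}, \tag{3}$$

$$(W_{ij}-W_{kj})(W_{ik}-W_{jk})\le(W_{jj}-W_{ij})(W_{kk}-W_{ik}). \tag{4}$$

*Proof.* Let $W$ have order $n\ge2$, and put $B=W^{-1}$ and $r=B\mathbf 1\ge0$. As in Section 2, $B_{nn}>0$.

Delete the last row and column of $W$. The resulting matrix has determinant $B_{nn}\det W$, and its inverse has entries $B_{il}-B_{in}B_{nl}/B_{nn}$. These entries are nonpositive for $i\ne l$, and their row sums are $r_i-B_{in}r_n/B_{nn}\ge0$. By induction and relabelling, every principal submatrix $S$ of $W$ is a potential with $\det S>0$.

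Now use Cramer's rule. For $S$ indexed by $\{i,j\}$, the inequality $(S^{-1}\mathbf 1)_i\ge0$ is (2). For $S$ indexed by $\{i,j,k\}$, the inequality $(S^{-1})_{ik}\le0$ is (3), while $(S^{-1}\mathbf 1)_i\ge0$ says

$$\det\begin{pmatrix}1&W_{ij}&W_{ik}\\1&W_{jj}&W_{jk}\\1&W_{kj}&W_{kk}\end{pmatrix}\ge0 .$$

Subtracting the first row from the other two gives (4). ∎

*Proof of Theorem 3.* Inequalities (2)–(4) are homogeneous and pass to limits. So they hold for $f_m(U)=\lim_{t\to\infty}t^{-1}(I+tf_m(U))$ and for its transpose. Taking $m$ large in (2) gives $U_{jj}\ge\max(U_{ij},U_{ji})$.

We next show that, for distinct $i,j,k$,

$$U_{ik}\ge\min(U_{ij},U_{jk}), \tag{T}$$

$$U_{ij}\le U_{kj}\quad\text{or}\quad U_{ik}\le U_{jk}, \tag{R}$$

$$U_{ji}\le U_{jk}\quad\text{or}\quad U_{ki}\le U_{kj}. \tag{C}$$

For (T), truncate at $m=\min(U_{ij},U_{jk})$. Then (3) gives $m^2\le mU_{ik}$, so $U_{ik}\ge m$.

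Suppose (R) fails. By symmetry in $j$ and $k$, assume $U_{ij}\ge U_{ik}$, and let $W=f_m(U)$ with $m=U_{ij}$. The four entries in (R) are unchanged by this truncation, so the left side of (4) is positive. The right side is zero because $W_{jj}=m=W_{ij}$. This contradiction proves (R). Condition (C) is (R) for $U^T$.

Now take any three indices. Label them $1,2,3$ so that $a=U_{13}$ is the least of their six off-diagonal entries. By (T), $U_{23}=a$ or $U_{12}=a$. The second case becomes the first on transposing $U$ and exchanging the labels $1$ and $3$. Transposition preserves both the hypothesis and the notion of a preferred index. After also exchanging $1$ and $2$ if necessary, we may therefore assume

$$U_{13}=U_{23}=a,\qquad U_{31}\ge U_{32}=:b\ge a .$$

Condition (R) with $i=3$ says

$$U_{21}\ge U_{31}\quad\text{or}\quad U_{12}\ge b. \tag{5}$$

*Case $U_{31}=b$.* We have $\min(U_{12},U_{21})\ge a$, and (5) gives $\max(U_{12},U_{21})\ge b$. So $3$ is preferred.

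*Case $U_{31}>b$.* Condition (C) with $i=1$ forces $U_{21}=a$, and then (5) forces $U_{12}\ge b$. By (T), $b=U_{32}\ge\min(U_{31},U_{12})$, so $U_{12}=b$. Thus

$$U_{21}=U_{23}=a,\qquad U_{12}=U_{32}=b,\qquad U_{13}=a,\qquad U_{31}>b,$$

and $2$ is preferred. ∎

The conclusion also holds if $I+tf(U)$ is assumed to be a bi-potential only for strictly increasing $f$. In that case, obtain (2)–(4) for the functions $f_m(s)+\varepsilon s$ and let $\varepsilon\downarrow0$.
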